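\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.82]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{result}{Main result}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathbb V}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\bn}{\mathbf n}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{\underline{#1}}: }

\begin{document}
\title{Asymptotic ergodicity of Fermi-Pasta-Ulam-Tsingou chains\\ in the hard-sphere limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
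\maketitle

\begin{abstract}
Whether a Fermi-Pasta-Ulam-Tsingou (FPUT) chain reaches thermal equilibrium is the oldest question about this model, but the rigorous theory mostly explains why it does not: solitary waves and KAM tori persist. We prove a result in the opposite direction. For a ring of $N\ge4$ beads with a generic Hertz-type contact law, the ergodic hypothesis holds asymptotically in the hard-sphere limit, although that limit is completely integrable. As the free length $L$ of the ring tends to infinity, the time average of every continuous observable approaches its microcanonical average in probability. The relaxation time is of order $L^2$, and on this scale the velocities converge to an explicit jump process. The dynamics is Hamiltonian, with no noise and no heat bath.

The proof has three parts. We first integrate all binary collisions exactly, so that the chain becomes a linear flow on a torus which is interrupted by rare triple collisions. We then show that the upcoming triple encounters are described by independent random lattices. Finally, we construct perturbations that shear these lattices but leave the past unchanged. This yields the Markov property of the limit, and ergodicity follows.
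\end{abstract}

\noindent Keywords: \emph{FPUT chains, hard-sphere limit, thermalization, ergodic hypothesis, kinetic limit}\\
MSC (2020): 37K60, 37A60, 37A17, 82C40

\tableofcontents

\section{Introduction}

Fermi, Pasta, Ulam, and Tsingou designed their chain of masses and nonlinear springs in order to watch a mechanical system approach thermal equilibrium \cite{FPU55}. They found coherent motion instead, and the competition between coherence and thermalization has been the central theme of the subject ever since. In this paper we prove thermalization, in the sense of the ergodic hypothesis, for a class of chains close to the hard-sphere model.

We consider $N$ beads of unit mass on a ring, governed by
\begin{equation}\label{eq:chain}
\ddot q_j=\Phi'(c_{j-1})-\Phi'(c_j),\qquad c_j=q_j-q_{j+1},\qquad q_{j+N}=q_j+L,
\end{equation}
with momenta $p_j=\dot q_j$ and energy $H=\sum_j\frac12p_j^2+\Phi(c_j)$. The bead diameters have been subtracted, so $c_j>0$ is an overlap, $c_j<0$ is a gap, and $L$ is the total free length. We let $L\to\infty$ at fixed energy. If length and time are measured in units of $L$, this is a ring of length one with the stiff potential $\Phi(Lc)$, and the limit is the hard-sphere model. There, colliding beads just exchange their velocities. Every symmetric function of the velocities is conserved and nothing thermalizes.

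On the side of coherence much is known. Solitary waves on the infinite chain are stable near the sonic limit by the work of Friesecke and Pego \cite{FP} and Mizumachi \cite{Miz09}, and near the hard-sphere limit by the work of Herrmann and Matthies \cite{HM19}, which is our starting point. Finite chains carry KAM tori of positive measure at low energy \cite{Rin06,HK08}. For repelling particles in two or more dimensions, Rom-Kedar and Turaev \cite{RT24} showed that islands of stability survive arbitrarily close to the hard-sphere limit. Recent surveys are \cite{BCM26,Fu26}.

On the other side, the belief that strongly nonlinear chains are essentially ergodic goes back to Izrailev and Chirikov \cite{IC66} and rests on heuristics and simulations. In the physics literature, triple collisions are regarded as the mechanism that thermalizes a dilute one-dimensional gas \cite{Ma83,MCKM19}. The ergodic theory of hard balls \cite{Sin70,Sim13} does not apply, because it relies on dispersing binary collisions. We are not aware of an earlier proof that the time averages of typical orbits of an FPUT chain approach the microcanonical averages in any regime.

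\subsection{Setting and main results}

\begin{assumption}[contact potential]\label{ass:pot}
There are $2<m<3$ and $0<c_*\le\infty$ such that $\Phi(c)=0$ for $c\le0$ and $\Phi(c)=c^m\Psi(c)$ for $0\le c<c_*$, where $\Psi$ is positive and real-analytic on $[0,c_*)$. Moreover, $\Phi'>0$ on $(0,c_*)$ and $\Phi(c)\to\infty$ as $c\to c_*$.
\end{assumption}

The Hertz law for elastic spheres has $m=5/2$. A finite $c_*$ describes a singular core, for instance an algebraic one as in \cite{HM19}.

Our second hypothesis concerns three beads with free ends. Suppose that $q(t)=x+tv\in\R^3$ for $t\ll0$, with $v_1>v_2>v_3$. Up to translations in space and time, the orbit is determined by $v$ and the \emph{impact parameter}
\begin{equation}\label{eq:w}
b=w(v)\cdot x,\qquad w(v)=(v_2-v_3,\;v_3-v_1,\;v_1-v_2).
\end{equation}
The flow $R(\chi)$ of the vector field $w$ consists of the rotations about the axis $(1,1,1)$. If the final velocities are distinct, we list them in decreasing order as $v'$. Conservation of momentum and energy gives $v'=R(\chi)v$ with a \emph{deflection} $\chi=\chi(v,b)$. We define two disjoint open sets:
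\begin{itemize}
\item $\cF$ is the set of $(v,b)$ for which the orbit consists of three binary contacts in disjoint closed time intervals. There we have $\chi=0$.
\item $\cB$ is the set of $(v,b)$ for which the final velocities are distinct and $\partial_b\chi\neq0$.
\end{itemize}

\begin{assumption}[non-degenerate triple collisions]\label{ass:nd}
Almost every $(v,b)$ belongs to $\cF\cup\cB$.
\end{assumption}

This says that the outcome of a genuine triple collision is not locally independent of the impact parameter. By Main result \ref{res:gen} below, it holds for almost every potential.

Fix $E>0$ and let $\mu_L$ be the normalized Liouville measure on $\{H=E,\ \sum_jp_j=0\}$, taken modulo translations. An \emph{observable} is a continuous function $g$ of $(c/L,p)\in\R^N\times\R^N$. We write $g_T$ for its time average over $[0,T]$ and $g_\infty$ for the limit as $T\to\infty$, which exists almost everywhere.

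\begin{result}[asymptotic ergodicity]\label{res:erg}
Let $N\ge4$ and let Assumptions \ref{ass:pot} and \ref{ass:nd} hold. Then every observable satisfies
\[
\lim_{S\to\infty}\limsup_{L\to\infty}\Big\|g_{SL^2}-\int g\,d\mu_L\Big\|_{L^2(\mu_L)}=0
\qquad\text{and}\qquad
\lim_{L\to\infty}\Big\|g_\infty-\int g\,d\mu_L\Big\|_{L^2(\mu_L)}=0.
\]
\end{result}

In particular, along most orbits the velocity vector becomes equidistributed on the whole energy sphere, so none of the hard-sphere integrals other than energy and momentum survives. The conclusion carries over to all initial laws with bounded density with respect to $\mu_L$. For example, most orbits that start in a fixed neighborhood, in the variables $(c/L,p)$, of the hard-sphere solitary wave eventually thermalize.

\begin{result}[relaxation time and kinetic limit]\label{res:kin}
Under the same hypotheses the following holds as $L\to\infty$.
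\begin{enumerate}
\item For initial data with law $\mu_L$, the time of the first triple collision, divided by $L^2$, converges in law to a positive and finite random variable. Hence the scale $L^2$ in Main result \ref{res:erg} is optimal.
\item Started from a collision with the invariant flux measure, the sequence of triple collisions and rescaled flight times converges in law to the Markov renewal process of \S\ref{sec:limit}. This process is stationary and ergodic.
\end{enumerate}
\end{result}

\begin{result}[genericity]\label{res:gen}
Let $\Phi_0$ satisfy Assumption \ref{ass:pot} and let $\epsilon>0$. Then
\[
\Phi_\lambda(c)=\Phi_0(c)+\sum_{k\ge1}\frac{\lambda_k}{k!}\,c_+^{m+k}
\]
satisfies both assumptions for almost every $\lambda\in[0,\epsilon]^{\mathbb N}$ with respect to the uniform product measure.
\end{result}

\subsection{Discussion and proof strategy}

A binary contact exchanges two velocities and shifts two positions. As long as only such contacts occur, the motion is therefore a linear flow on a torus in suitable angle variables. The underlying change of variables is familiar from the Bethe ansatz and from soliton gases, see for instance \cite{DHY24}. Triple collisions occur when the linear flow passes within distance $O(1/L)$ of one of $\binom N3$ subtori of codimension two. Each of these obstacles resembles a periodic Lorentz gas in the Boltzmann-Grad limit.

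The description of that limit by random affine lattices, and its Markov property on an extended state space, are due to Marklof and Str\"ombergsson \cite{MS10,MS11}; see also Caglioti and Golse \cite{CG10}. Their work is the closest to ours in method. Several scatterer lattices, soft scatterers, and hitting times of integrable flows are treated in \cite{MS14,MS24,DMS17}. The expanding wave fronts in \S\ref{sec:front} are borrowed from the theory of dispersing billiards \cite{Sin70}.

The many-body problem has a difficulty that is absent from the Lorentz gas. A triple collision changes only three velocities, while the future depends on $\binom N3$ lattices, and all of these could store information about the past. We overcome this in three steps.
\begin{enumerate}
\item Velocity changes of size $L^{-2}$ shear the different lattices at pairwise non-proportional rates. This forces them to be independent (\S\ref{sec:equi}).
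\item The last impact parameter can be varied without visibly changing the past. A variation of size $L^{-2}$ shears all lattices that involve one of the three colliding particles.
\item A variation of size $L^{-1}$ shears all remaining lattices, because the shifts in the binary contacts depend nonlinearly on the velocities. Thus every triple collision erases the memory of the entire chain (\S\ref{sec:markov}).
\end{enumerate}

We also state what is not proved. We do not claim ergodicity for fixed $L$, where small islands of stability may well exist, and we give no rate of convergence. The number $N$ is arbitrary but fixed. The argument uses that separated beads do not interact, so it does not cover the potentials of \cite{HM19} themselves. Finally, we have not verified Assumption \ref{ass:nd} for the pure power law, only for almost all of its arbitrarily small perturbations.

\section{Binary and ternary collisions}\label{sec:coll}

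Multiplying $\Phi$ by a constant and rescaling time, we may assume $E=1/2$. We set $\V=\{v\in\R^N:\sum_iv_i=0\}$, denote its unit sphere by $\Sp$, and identify $\V$ with the space of positions modulo translations. A velocity vector is called \emph{simple} if its components are distinct. All error terms are locally uniform on the set of simple vectors.

\subsection{Binary contacts and angle variables}

Two isolated beads that meet with relative speed $u>0$ stay in contact for the time
\[
\tau(u)=2\int_{\{c>0,\ 4\Phi(c)<u^2\}}\big(u^2-4\Phi(c)\big)^{-1/2}\,dc
\]
and then separate with exchanged velocities. We set $A(u)=\frac12|u|\tau(|u|)$ and $\kappa(u)=uA(u)$.

\begin{lemma}[shift function]\label{lem:shift}
The function $\kappa$ is of class $C^1$ and analytic for $u\ne0$, and $|\kappa''(u)|\to\infty$ as $u\to0$.
\end{lemma}
\begin{proof}
The map $c\mapsto\Phi(c)^{1/m}$ is an analytic diffeomorphism from $[0,c_*)$ onto $[0,\infty)$. Using it as the integration variable, we find that $\tau(u)$ is $u^{2/m-1}$ times a positive analytic function of $u^{2/m}\in[0,\infty)$. The claims follow because $0<2/m<1$.
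\end{proof}

From now on we attach the labels $1,\dots,N$ to the velocities and not to the beads, so that the labels are exchanged in each binary contact. The initial labeling is uniformly random. A contact-free state is then a pair $(x,v)$ with $x_i\in\R/L\Z$ and $v\in\Sp$. These states have $\mu_L$-measure $1-O(1/L)$, and on them the measure is uniform. Writing $A_{ij}=A(v_i-v_j)$, we define $\theta\in\R^N/(\Z^N+\R(1,\dots,1))$ by
\begin{equation}\label{eq:theta}
(\cM\theta)_i:=L\theta_i+\sum_{j\ne i}A_{ij}(\theta_i-\theta_j)
=x_i+\sum_{j\neq i}A_{ij}\Big(\Big\lfloor\frac{x_i-x_j}{L}\Big\rfloor+\frac12\Big).
\end{equation}
This is well defined, since adding $L\bn$ to $x$ with $\bn\in\Z^N$ adds $\cM\bn$ to the right-hand side. It implies
\begin{equation}\label{eq:close}
x=L\theta+O(1).
\end{equation}
The map $x\mapsto\theta$ is piecewise affine with derivative $\cM^{-1}$. Hence the law of $(\theta,v)$ under $\mu_L$ converges to the uniform law in total variation.

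During a contact the center of mass of the pair moves uniformly. Compared with free motion, the label $i$ therefore leaves a contact with $j$ displaced by $-A_{ij}\operatorname{sgn}(v_i-v_j)$. This displacement is cancelled exactly by the jump of the integer part in \eqref{eq:theta}. Consequently, as long as no two adjacent bonds are in contact simultaneously, $v$ is constant and
\begin{equation}\label{eq:Omega}
\theta(t)=\theta(0)+\frac{t}{L}\,\Omega,\qquad \Omega_i:=(L\cM^{-1}v)_i=v_i-\frac1L\sum_{j}\kappa(v_i-v_j)+O(L^{-2})
\end{equation}
holds at all contact-free times. The expansion of $\Omega$ may be differentiated with respect to $v$. Each contact lasts for a time $O(1)$ and each pair of labels meets $O(1)$ times in a time interval of length $L$, so \eqref{eq:close} remains valid during the contacts.

\subsection{Three-body scattering}

We describe the outgoing asymptote of three beads by $x'+tv'$, ordered by decreasing velocity, and set $b'=w(v')\cdot x'$. Let $\varphi$ be the flow parameter of $R$ on a circle of velocities with fixed momentum and energy. Then $\varphi$ and $b$ are conjugate variables, and $d\varphi\,db$ is the flux of the Liouville measure. Where the final velocities are distinct, all contacts take place in a locally bounded time interval. Since $\Phi\in C^2$, the scattering map $(\varphi,b)\mapsto(\varphi+\chi,b')$ is therefore of class $C^1$ there, and it preserves area.

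\begin{lemma}[size of the collision set]\label{lem:three}
For bounded energy, the $d\varphi\,db$-measure of $\cB$ is bounded. Moreover, every $v$ with $v_1>v_2>v_3$ is the incoming velocity of an orbit in $\cB$, and also the outgoing velocity of such an orbit.
\end{lemma}
\begin{proof}
\step{Finite flux} Each orbit in $\cB$ passes through $\{c_1=0\le c_2\}\cup\{c_2=0\le c_1\}$. At bounded energy this section is bounded in the reduced phase space, and so is its flux.

\step{Non-trivial deflection} A direct computation shows that
\[
I=\tfrac13(p_1^3+p_2^3+p_3^3)+(p_1+p_2)\Phi(c_1)+(p_2+p_3)\Phi(c_2)
\]
satisfies $\dot I=\Phi'(c_1)\Phi(c_2)-\Phi(c_1)\Phi'(c_2)$. For large $b$ of a suitable sign, the bonds come into contact in the order $1,2,1$, with relative speeds $v_1-v_2$, $v_1-v_3$, $v_2-v_3$. The two pauses between these contacts are non-constant affine functions of $b$. Let $b_*$ be the first value at which one of them vanishes.

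For $b$ slightly beyond $b_*$, one or both pauses are replaced by a simultaneous contact of short duration $\eta$. During it, $c_1$ and $c_2$ are to leading order linear in time. One of them decreases to zero and the other increases from zero, with slopes of modulus $u_1$ and $u_2$, respectively. In both cases $u_2=v_1-v_3>u_1$. Since $\dot I$ equals $m\Psi(0)^2(c_1c_2)^{m-1}(c_2-c_1)$ to leading order, $I$ changes by a positive multiple of $(u_2-u_1+o(1))\eta^{2m}$.

Hence $\chi(v,\cdot)$ is not constant near $b_*$, and $(v,b)\in\cB$ for some $b$. By area preservation, $\cB$ is invariant under time reversal, which gives the last claim.
\end{proof}

\subsection{Genericity of the non-degeneracy condition}

\begin{proof}[Proof of Main result \ref{res:gen}]
Assumption \ref{ass:pot} clearly holds for every $\lambda$.

\step{Transversal orbits} Call a three-body orbit \emph{transversal} if its final velocities are distinct and the zeros of $c_1$ and $c_2$ are simple and pairwise different. For each $\lambda$, almost every orbit is transversal. Indeed, $p_1$ and $p_3$ are monotone, so the forces are integrable in time and tend to zero. The velocities thus converge to limits that are not all equal, and at least one bond opens for good. If two final velocities coincide, the orbit eventually lies in a null set $\{\dot c_j=0\}$. The other exceptional orbits meet a submanifold of codimension two.

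Near a transversal orbit, the scattering data depend analytically on $(v,b)$ and on each single $\lambda_k$. To see this, use $c_j$ as the independent variable across each of its zeros. A transversal orbit without simultaneous contacts belongs to $\cF$.

Suppose that the claim fails. Then the set $\mathcal D$ of transversal $(v,b,\lambda)$ with $(v,b)\notin\cF$ and $\partial_b\chi=0$ has positive measure. By Fubini's theorem, almost no point of a measurable set is isolated in that set along a coordinate line. Hence $\partial_\varphi\partial_b\chi$ and all $\partial_{\lambda_k}\partial_b\chi$ vanish almost everywhere on $\mathcal D$. Applying the same remark in the direction of $b$, and using analyticity, we find $v$, $\lambda$, and an interval $J$ of transversal impact parameters outside $\cF$ on which
\[
\chi,\qquad \partial_\varphi\chi,\qquad \partial_{\lambda_k}\chi\quad(k\ge1)
\]
are all independent of $b$. By area preservation, so is $\partial_bb'=(1+\partial_\varphi\chi)^{-1}$.

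\step{Occupation density} Let $W_k=\sum_j(c_j)_+^{m+k}/k!$. The variational equations give
\[
\frac{d}{dt}\big(\partial_bq\cdot\partial_{\lambda_k}\dot q-\partial_b\dot q\cdot\partial_{\lambda_k}q\big)=-\partial_bW_k.
\]
Integrating, and using $\partial_bv'=0$, we obtain $\partial_b\int W_k\,dt=-\partial_bb'\,\partial_{\lambda_k}\chi$ on $J$. Hence all integrals $\int W_k\,dt$ are affine in $b$. They are moments of the occupation density
\[
\rho_b(\ell)=\sum_{j=1,2}\ \sum_{t:\,c_j(t)=\ell}|\dot c_j(t)|^{-1},\qquad \ell>0,
\]
so $\rho_b$ is affine in $b$ by the Weierstrass theorem. Each $\rho_b$ is smooth except at finitely many levels, namely the critical values of the $c_j$ and the values of one overlap at the zeros of the other. Being affine in $b$, all $\rho_b$ with $b\in J$ are thus smooth outside one fixed finite set $\Sigma$.

\step{A moving singularity} Consider the first time at which one bond comes into contact while the other has positive overlap $\ell(b)$. All earlier contacts are binary, so varying $b$ shifts this time strictly monotonically within a fixed binary contact. Hence $\ell(b)$ is not constant, and we can choose $b$ with $\ell(b)\notin\Sigma$.

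If $\ell(b)$ is a critical value of some $c_j$, then $\rho_b$ is unbounded near $\ell(b)$. Otherwise each term of $\rho_b$ contributes $-c_j^{(4)}|\dot c_j|^{-5}+O(1)$ to $\rho_b'''$ near $\ell(b)$. Here $c_j^{(4)}=\Phi'''(c_i)\dot c_i^2+O(1)$, where $i$ is the other bond, and $\Phi'''(c)\to+\infty$ as $c\downarrow0$. All contributions are therefore bounded above, and at least one tends to $-\infty$ from one side. In both cases $\rho_b$ is not smooth at $\ell(b)$, which is a contradiction.
\end{proof}

\subsection{Encounters and collision states}\label{sec:enc}

From now on Assumptions \ref{ass:pot} and \ref{ass:nd} are in force. For a triple $a=\{i,j,k\}$ of labels we always arrange $v_i>v_j>v_k$. We write $v_a=(v_i,v_j,v_k)$, and we denote by $w_a(v)\in\V$ and $R_a$ the vector \eqref{eq:w} and its flow, acting on these three components.

An \emph{encounter} of $a$ along the line \eqref{eq:Omega} is a time at which $\theta_i-\theta_j\in\Z$, together with a number $\beta$ such that $\theta_j-\theta_k\in\beta/L+\Z$. Its \emph{mark} is $\vartheta=(\theta_l-\theta_j)_{l\notin a}\in\T^{N-3}$. A mark is \emph{isolated} if its components are nonzero and distinct.

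By \eqref{eq:close}, two adjacent bonds can be in simultaneous contact only within time $O(1)$ of an encounter with $\beta=O(1)$. If the mark stays in a compact set of isolated marks, then no other label takes part in a contact for a time of order $L$ before and after. The triple then performs a three-body scattering, and \eqref{eq:theta} gives its impact parameter as
\begin{equation}\label{eq:b}
b=-(v_i-v_j)\beta+f_a(v,\vartheta)+O(1/L).
\end{equation}
Here $f_a$ is a linear combination of the numbers $A_{ln}$. It is bounded locally in $v$ and smooth for isolated $\vartheta$. The error is small in $C^1$, and an analogous formula holds for the outgoing line. If $(v_a,b)\in\cF$, only binary contacts occur and \eqref{eq:Omega} continues to hold. If $(v_a,b)\in\cB$, we speak of a \emph{collision}. Afterwards the labels are assigned so that $v'=R_a(\chi)v$.

We record a collision by its \emph{state} $z=(a,v,b,\vartheta)$. For definiteness, $L\vartheta$ here denotes the positions of the other labels relative to the center of the triple, at the time when the incoming three-body asymptote is closest to the triple point. This differs from the mark by $O(1/L)$. Let $Z$ be the set of states with $(v_a,b)\in\cB$, and let $\nu$ be the normalization of the measure $dv\,db\,d\vartheta$ on $Z$. That measure is finite by Lemma \ref{lem:three}.

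Almost every $z\in Z$ describes an orbit segment once $L$ is large. In flow-box coordinates around these segments we have
\begin{equation}\label{eq:flux}
d\mu_L=(\Lambda+o(1))\,L^{-2}\,dt\,d\nu
\end{equation}
with a constant $\Lambda>0$. If the orbit of $z$ reaches another collision through binary contacts only, we denote its state by $T_Lz$ and the flight time by $L^2s$. As a first return map, $T_L$ is injective and preserves $\nu$ on its domain.

\section{Statistics of a single flight}\label{sec:flight}

\subsection{Marked lattices}

Given $(\theta,\Omega)$ and a triple $a$, put
\[
\alpha=\frac{\Omega_k-\Omega_j}{\Omega_i-\Omega_j},\qquad
\alpha_l=\frac{\Omega_l-\Omega_j}{\Omega_i-\Omega_j}\quad(l\notin a),\qquad
D_L(\alpha)=\begin{pmatrix}1/L&0\\-L\alpha&L\end{pmatrix},
\]
and $\theta_a=(\theta_i-\theta_j,\theta_k-\theta_j)$. We write the time of an encounter as $L^2\sigma/(\Omega_i-\Omega_j)$. Then the encounters of $a$ form the \emph{marked lattice}
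\begin{equation}\label{eq:P}
\cP_a=\Big\{(\sigma,\beta,\vartheta)\ :\ (\sigma,\beta)\in D_L(\alpha)(\Z^2-\theta_a),\quad \vartheta_l=\theta_l-\theta_j+L\sigma\alpha_l\Big\}.
\end{equation}
This is a locally finite subset of $\R^2\times\T^{N-3}$, and we use the vague topology for such sets. The differential of $\alpha$ at $\Omega=v$ is
\begin{equation}\label{eq:dalpha}
d\alpha(h)=(v_i-v_j)^{-2}\,w_a(v)\cdot h .
\end{equation}

Let $G$ be Haar distributed on a fundamental domain of $\SL(\R)/\SL(\Z)$. Let $\zeta\in[0,1)^2$, $\vartheta_0\in\T^{N-3}$, and $\psi\in\operatorname{Hom}(\Z^2,\T^{N-3})$ be uniformly distributed, all four being independent. We define the \emph{random marked lattice} and its \emph{pinned} version by
\[
\cQ=\big\{(G(\bn+\zeta),\vartheta_0+\psi\bn)\big\}_{\bn\in\Z^2},\qquad
\cQ[\beta_0,\vartheta_0]=\big\{(G\bn+(0,\beta_0),\vartheta_0+\psi\bn)\big\}_{\bn\in\Z^2},
\]
where $\beta_0$ and $\vartheta_0$ are prescribed in the second case. The process $\cQ$ is stationary with unit intensity, and the pinned version is its Palm distribution at the point $(0,\beta_0,\vartheta_0)$.

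We use three classical results.
\begin{itemize}
\item[(A)] Siegel's formula \cite{Sie45}: $\mathbb E\sum_{\bn\ne0}f(G\bn)=\int f$ for $f\in L^1(\R^2)$. Hence the points of $\cQ[\beta_0,\vartheta_0]$ other than the pinned one have unit intensity. It follows that the number of points of $\cQ$ in a set of finite measure has variance equal to its mean.
\item[(B)] Equidistribution of horocycles \cite{EM93,MS10}: if $\alpha$ has a fixed absolutely continuous law, then $D_L(\alpha)\SL(\Z)$ converges in law to the Haar measure as $L\to\infty$.
\item[(C)] The Howe-Moore theorem \cite{HoMo79}: every ergodic action of $\SL(\R)$ that preserves a probability measure is mixing.
\end{itemize}

\begin{lemma}[mixing of shears]\label{lem:mix}
For $\varrho\ne0$ and $\gamma\in\R^{N-3}$, the flow
\begin{equation}\label{eq:shear}
(\sigma,\beta,\vartheta)\mapsto(\sigma,\ \beta+h\varrho\sigma,\ \vartheta+h\sigma\gamma),\qquad h\in\R,
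\end{equation}
preserves the law of $\cQ$ and is mixing. For $\gamma=0$ the same holds for $\cQ[\beta_0,\vartheta_0]$.
\end{lemma}
\begin{proof}
The map $\vartheta\mapsto\vartheta+\beta\gamma/\varrho$ preserves the law of $\cQ$ and conjugates the flow to the one with $\gamma=0$. Translation in $\beta$ commutes with the latter. We may thus assume $\gamma=0$ and $\beta_0=0$. The flow is then part of the linear action of $\SL(\R)$ on $(\sigma,\beta)$, which preserves both laws. By (C) it suffices to show that this action is ergodic.

In the pinned case the action is induced from the action of $\SL(\Z)$ on $\operatorname{Hom}(\Z^2,\T^{N-3})$. This is ergodic because every non-trivial character has an infinite orbit.

The law of $\cQ$ is also invariant under translations of $\R^2$. Each coordinate axis is contracted by conjugation with diagonal matrices, so by Mautner's argument every $\SL(\R)$-invariant function is translation invariant. For almost every $\psi$ the group $\psi\Z^2$ is dense in $\T^{N-3}$, and then the translations act ergodically on the torus of parameters $(\zeta,\vartheta_0)$. An invariant function therefore depends only on $(G,\psi)$, and it is constant by the pinned case.
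\end{proof}

\begin{lemma}[independence from shearing]\label{lem:join}
Let $U^1,\dots,U^n$ be mixing flows on probability spaces, and let $\ell_1,\dots,\ell_n$ be nonzero and pairwise non-proportional linear forms. Then the product measure is the only coupling that is invariant under $U^1_{\ell_1(h)}\times\dots\times U^n_{\ell_n(h)}$ for all $h$.
\end{lemma}
\begin{proof}
By induction, the first $n-1$ factors are independent. Choose $h$ with $\ell_n(h)=0$ and $\ell_r(h)\ne0$ for $r<n$. The corresponding flow fixes the last factor and is ergodic on the product of the others. The conditional expectation of a function of the last factor, given the others, is invariant and hence constant.
\end{proof}

\subsection{Joint equidistribution}\label{sec:equi}

After a collision $z=(a,v,b,\vartheta)$ we evaluate \eqref{eq:P} for the outgoing line. As the time origin we take the encounter of $a$ on this line that belongs to the collision. Then $\cP_a$ contains a point $(0,\beta_0,\vartheta+O(1/L))$. By the outgoing version of \eqref{eq:b}, $\beta_0$ converges to a function $\beta_0(z)$.

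\begin{theorem}[independent lattices]\label{thm:equi}
As $L\to\infty$, the following holds.
\begin{enumerate}
\item Under $\mu_L$, the vector $v$ and the marked lattices $\cP_a$ converge jointly in law to independent variables, and each $\cP_a$ has the law of $\cQ$ in the limit.
\item If $z=(a,v,b,\vartheta)$ has law $\nu$, then $z$ and the marked lattices after the collision converge jointly in law. Given $z$, the limit lattices are independent. The one for $a$ has the law of $\cQ[\beta_0(z),\vartheta]$, and all others have the law of $\cQ$.
\end{enumerate}
\end{theorem}
\begin{proof}
\step{Reduction} The lattices depend only on $\theta$ and on the direction of $\Omega$. In the first case, the law of these variables converges in total variation to the uniform one. In the second case, $\theta$ is determined by $\beta_0$ and the mark. The scattering map preserves area, and by \eqref{eq:Omega} and \eqref{eq:b} the map from the outgoing data to $(\Omega/|\Omega|,\beta_0,\text{mark})$ converges locally in $C^1$ to a diffeomorphism. So these variables also converge in total variation to an absolutely continuous law.

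We may therefore assume that they have a fixed absolutely continuous law, and we call them the \emph{macroscopic variables}. In the second case they determine $z$ up to $o(1)$. For each triple, $\alpha$ and the $\alpha_l$ are coordinates for the direction of $\Omega$.

\step{A single lattice} Fix a triple $a'$ and write $D_L(\alpha)=G_L\Gamma_L$, with $G_L$ in the fundamental domain and $\Gamma_L\in\SL(\Z)$. By (B), $G_L$ is asymptotically Haar distributed and independent of the macroscopic variables.

Suppose first that we are not in the case $a'=a$ of the second statement. Then $a'$ contains a label whose angle has a density, conditionally on all other macroscopic variables. Varying this angle moves $\theta_{a'}$ in a direction $e\in\Z^2\setminus\{0\}$. The affine part of the lattice is $\zeta_L=-\Gamma_L\theta_{a'}$ modulo $\Z^2$. Its character with index $\bn\ne0$ oscillates in that angle with the frequency
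\[
\bn\cdot\Gamma_Le=\bn\cdot G_L^{-1}D_L(\alpha)e=L(e_2-\alpha e_1)\,\bn\cdot G_L^{-1}\binom01+o(1),
\]
whose modulus tends to infinity in probability. By the Riemann-Lebesgue lemma, $\zeta_L$ is asymptotically uniform and independent of $G_L$ and of the macroscopic variables.

Next let $\sigma_0,\sigma_1,\sigma_2$ be the first components of $G_L\zeta_L$ and of the two columns of $G_L$. They do not depend on the $\alpha_l$. By \eqref{eq:P}, a non-trivial character of the mark parameters $(\vartheta_0,\psi)$ oscillates in some $\alpha_l$ with a frequency $L(n_0\sigma_0+n_1\sigma_1+n_2\sigma_2)$, where $(n_0,n_1,n_2)\ne0$. In the limit the three numbers are almost surely rationally independent. The Riemann-Lebesgue lemma shows that $(\vartheta_0,\psi)$ is asymptotically uniform and independent of everything considered so far.

For $a'=a$ the affine part and $\vartheta_0$ are prescribed, and the last argument applies to $\psi$ alone. This identifies the limit law of each single lattice, conditionally on the macroscopic variables.

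\step{Independence} Consider any subsequential limit of the joint law. In a local chart, shift the direction of $\Omega$ by $L^{-2}h$ and keep $\theta$ fixed. This changes the law of the macroscopic variables by $o(1)$ in total variation. By \eqref{eq:P} and \eqref{eq:dalpha}, it acts on $\cP_{a'}$, up to $o(1)$, as the shear $\beta\mapsto\beta-d\alpha(h)\sigma$.

Hence the conditional limit law, given the macroscopic variables, is invariant under these simultaneous shears. The vectors $w_{a'}$ are tangent to $\Sp$ and have different supports, so the forms $d\alpha$ are pairwise non-proportional. Lemmas \ref{lem:mix} and \ref{lem:join} complete the proof.
\end{proof}

\subsection{The limit process}\label{sec:limit}

Given a simple velocity $v$ and a marked lattice for each triple, we select a point by the following rule. To each point $(\sigma,\beta,\vartheta)$ of the lattice for $a=\{i,j,k\}$ we assign
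\begin{equation}\label{eq:rule}
s=\frac{\sigma}{v_i-v_j},\qquad b=-(v_i-v_j)\beta+f_a(v,\vartheta).
\end{equation}
Among all points with $s>0$ and $(v_a,b)\in\cB$ we take the one with the smallest $s$. The result is a flight time $s$ and a state $(a,v,b,\vartheta)\in Z$. Note that $d\sigma\,d\beta=ds\,db$.

The \emph{limit process} $(z_0,s_0,z_1,s_1,\dots)$ is defined as follows. The state $z_0$ has law $\nu$. Given the process up to $z_n$, draw new lattices with the conditional law from the second part of Theorem \ref{thm:equi}, and apply the rule with the outgoing velocity of $z_n$. This gives $(s_n,z_{n+1})$.

\begin{corollary}[one flight]\label{cor:one}
The map $T_L$ is defined on a set whose $\nu$-measure tends to one, and $(z,s,T_Lz)$ converges in law to $(z_0,s_0,z_1)$. The limit process is stationary and satisfies $0<\mathbb E s_0<\infty$. Moreover, the first part of Main result \ref{res:kin} holds.
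\end{corollary}
\begin{proof}
Consider the limit lattices in either case of Theorem \ref{thm:equi}. By Lemma \ref{lem:three}, (A), and Chebyshev's inequality, the rule almost surely selects a point. Only finitely many points with bounded $\beta$ and $s>0$ precede it. All points except the pinned one have absolutely continuous intensity, and different lattices are independent. So, almost surely, these finitely many points and the selected one have distinct positive times and isolated marks, and by Assumption \ref{ass:nd} their parameters $(v_a,b)$ lie in the open set $\cF\cup\cB$.

At such a configuration the rule is continuous. By \S\ref{sec:enc} it describes the true orbit for all nearby configurations and large $L$, up to $o(1)$. This proves the convergence statements. The law of $z_1$ is $\nu$ because $T_L$ preserves $\nu$. Finally, different flights occupy disjoint parts of the phase space, so \eqref{eq:flux} and Fatou's lemma give $\Lambda\,\mathbb Es_0\le1$.
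\end{proof}

\section{Kinetic limit and ergodicity}\label{sec:kin}

We now study several consecutive flights of the chain. In \S\ref{sec:front} and \S\ref{sec:markov}, $z_0$ has law $\nu$, $z_r=T_L^rz_0$ denotes the true collision states, and $s_r$ denotes the rescaled flight times. By Corollary \ref{cor:one}, for fixed $n$ these are defined for $r\le n$ with probability tending to one, and the law of each $z_r$ tends to $\nu$ in total variation.

\subsection{Perturbations that preserve the past}\label{sec:front}

\begin{lemma}[varying the last impact parameter]\label{lem:front}
Fix $n\ge0$ and $h\in\R$, and let $\varepsilon_L$ be either $L^{-1}$ or $L^{-2}$. For every $\eta>0$ and all large $L$ there is an injective map $\mathcal T$ from a subset of $Z$ of measure at least $1-\eta$ into $Z$ with the following properties, which hold uniformly on that subset.
\begin{enumerate}
\item The Jacobian of $\mathcal T$ is $1+o(1)$.
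\item Replacing $z_0$ by $\mathcal Tz_0$ changes $(z_0,s_0,\dots,s_{n-1},z_n)$ by $o(1)$.
\item It increases $b_n$ by $h\varepsilon_L$, does not change $\vartheta_n$, and changes $v_n$ by $O(\varepsilon_LL^{-2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
\step{Good orbits} By Theorem \ref{thm:equi} and the proof of Corollary \ref{cor:one}, we may discard a set of measure less than $\eta$ and assume the following for all $r\le n$. The state $z_r$ and the lattices after it lie in a small neighborhood of a fixed compact set of configurations at which the rule \eqref{eq:rule} is continuous. In particular, $s_r$ and $|\partial_b\chi(z_r)|$ are bounded above and away from zero.

We fix such a reference orbit and consider nearby orbits with the same \emph{itinerary}, that is, with the same triples and the same integer parts in \eqref{eq:theta} at the collisions. For the moment these orbits are defined by the formulas for flights and collisions alone. Differences to the reference orbit are denoted by $\Delta$.

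\step{One collision and one flight} Let $y_r\in\V$ be the point on the incoming asymptote at which $z_r$ is recorded, and let $y_r'$ be the corresponding point on the outgoing one. Let $\xi_r$ and $\xi_r'$ be the orthogonal projections of $\Delta y_r$ and $\Delta y'_r$ onto the complements in $\V$ of the reference velocities $v_r$ and $v_{r+1}$. Put
\[
P_r=L^2\Delta v_r,\qquad X_r=(b_r,L\vartheta_r).
\]
Up to $O(|\Delta v_r|)$, the increment $\Delta X_r$ is an invertible linear function of $\xi_r$, and $\Delta b_r=w\cdot\xi_r$, where $w=w_{a_r}(v_r)$.

We restrict to perturbations for which $\xi_r$, $P_r$, and $\omega=L^2\Delta b_r$ are bounded. Then $w\cdot\xi_r=o(1)$, and we use $\omega$ in place of the $w$-component of $\xi_r$. All errors below are $o(1)$ in $C^1$ with respect to these bounded variables.

Let $R=R_{a_r}(\chi)$ be the rotation at the reference collision. Displacing the other labels relative to the triple does not affect the scattering, and $R$ fixes such displacements. Since the scattering map is $C^1$, we obtain
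\begin{equation}\label{eq:colmap}
\xi_r'=R\xi_r+o(1),\qquad P_{r+1}=RP_r+\big(\omega\,\partial_b\chi+\partial_v\chi\cdot P_r\big)Rw+o(1).
\end{equation}
By \eqref{eq:theta} and \eqref{eq:Omega}, the $i$-th component of $y_{r+1}-y_r'$ is $tv_i-\sum_jA(v_i-v_j)n_{ij}$ plus a constant. Here $v=v_{r+1}$, $t=s_rL^2+O(1)$, and the numbers $n_{ij}=O(L)$ are fixed by the itinerary. Hence
\begin{equation}\label{eq:flightmap}
\xi_{r+1}=\xi_r'+s_rP_{r+1}+o(1).
\end{equation}

\step{Wave fronts} Keep $v_0$ fixed and vary $X_0$. We claim by induction that the resulting family contains, at the $r$-th collision, a graph $P_r=K_r\xi_r+o(1)$ over any prescribed bounded ball, where $K_r$ is bounded and $\xi\cdot K_r\xi\ge0$ for all $\xi$. For $r=0$ we have $K_0=0$.

Insert the graph into \eqref{eq:colmap} and \eqref{eq:flightmap} and drop the errors. As $\partial_b\chi\ne0$, we may replace $\omega$ by the coefficient $\omega'$ of $Rw$. This gives the linear map
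\[
(\xi,\omega')\mapsto(\xi_+,P_+),\qquad P_+=RK_r\xi+\omega'Rw,\qquad \xi_+=R\xi+s_rP_+,\qquad \xi\perp w .
\]
It satisfies $\xi_+\cdot P_+=\xi\cdot K_r\xi+s_r|P_+|^2$. Consequently,
\[
\xi_+\cdot P_+\ge0,\qquad |P_+|\le|\xi_+|/s_r,\qquad |\xi|\le2|\xi_+| .
\]
So $(\xi,\omega)\mapsto\xi_+$ is invertible with bounded inverse. The inverse function theorem yields the claim for $r+1$.

The same argument shows two further facts. First, all earlier $\xi_r$ and $P_r$ are Lipschitz functions of $X_n$, uniformly in $L$. Second, the Jacobian of $X_r\mapsto X_{r+1}$ is $L^2$ times a nonzero constant, up to a factor $1+o(1)$.

\step{Definition of the map} Let $\mathcal Tz_0$ be the point of this family at which $b_n$ is increased by $h\varepsilon_L$ and $\vartheta_n$ is unchanged. Then all $\xi_r$ and $P_r$ are $O(\varepsilon_L)$. By \eqref{eq:P} the lattices of the first $n$ flights change by $o(1)$, so the perturbed orbit is a true orbit with the same itinerary. This proves the second and third claims.

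For fixed $v_0$, the map $\mathcal T$ is a translation of $X_n$ conjugated by $X_0\mapsto X_n$. Its Jacobian is therefore $1+o(1)$. It is injective, because $z_0$ is recovered from $\mathcal Tz_0$ by the same construction with $-h$.
\end{proof}

\subsection{Loss of memory}\label{sec:markov}

\begin{theorem}[kinetic limit]\label{thm:markov}
For every $n$, the law of $(z_0,s_0,\dots,s_{n-1},z_n)$ converges as $L\to\infty$ to that of the limit process.
\end{theorem}
\begin{proof}
Let $Y=(z_0,s_0,\dots,s_{n-1},z_n)$, let $a$ be the triple of $z_n$, and let $v$ be its outgoing velocity. Split the marked lattices after this collision into two families: $\cP^{\rm near}$ for the triples that intersect $a$, and $\cP^{\rm far}$ for those that do not.

Take any subsequential limit of the law of $(Y,\cP^{\rm near},\cP^{\rm far})$. Its marginal on $(z_n,\cP^{\rm near},\cP^{\rm far})$ is given by Theorem \ref{thm:equi}. By Corollary \ref{cor:one} and induction, it suffices to prove that for every bounded function $f$ the conditional expectation
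\[
F=\mathbb E\big[f(Y)\mid z_n,\cP^{\rm near},\cP^{\rm far}\big]
\]
depends only on $z_n$.

The maps $\mathcal T$ of Lemma \ref{lem:front} change $\nu$ by at most $2\eta+o(1)$ in total variation, where $\eta$ is arbitrary, and they change $Y$ by $o(1)$. Their effect on the outgoing line is
\begin{equation}\label{eq:effect}
\Delta\theta=O(\varepsilon_L/L),\qquad \Delta v=h\varepsilon_L\big(\partial_b\chi\;w_a(v)+o(1)\big),\qquad \Delta v_l=O(\varepsilon_LL^{-2})\quad(l\notin a).
\end{equation}
The change of $\theta$ affects the lattices by $o(1)$ only.

\step{Triples that meet the collision} Take $\varepsilon_L=L^{-2}$. By \eqref{eq:P}, \eqref{eq:dalpha}, and \eqref{eq:effect}, each $\cP_{a'}$ undergoes, up to $o(1)$, the shear \eqref{eq:shear} with $\gamma=0$ and with $\varrho$ a nonzero multiple of $w_{a'}(v)\cdot w_a(v)$. This product vanishes if $a'\cap a=\emptyset$. Otherwise it is, up to sign, a nonzero homogeneous polynomial in the velocity differences, and so it is nonzero for almost every $v$.

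The limit law, and with it $F$, is therefore invariant under a flow that fixes $(Y,\cP^{\rm far})$ and is a product of mixing flows on $\cP^{\rm near}$. Given $z_n$, the lattices are independent, so this flow is ergodic on $\cP^{\rm near}$. Hence $F=\mathbb E[f(Y)\mid z_n,\cP^{\rm far}]$.

\step{Triples that avoid the collision} Take $\varepsilon_L=L^{-1}$ and let $a'\cap a=\emptyset$. By \eqref{eq:Omega} and \eqref{eq:effect},
\[
\Delta\Omega_l=L^{-2}h\,\partial_b\chi\sum_{i\in a}\kappa'(v_l-v_i)\,w_{a,i}(v)+o(L^{-2})\qquad(l\notin a),
\]
while $L\Delta\Omega_i$ converges to $h\,\partial_b\chi\,w_{a,i}(v)$ for $i\in a$. So $\cP_{a'}$ undergoes, up to $o(1)$, the shear \eqref{eq:shear} with some $\gamma$ and with $\varrho$ a nonzero multiple of
\[
C(v)=\sum_{l\in a'}\sum_{i\in a}w_{a',l}(v)\,\kappa'(v_l-v_i)\,w_{a,i}(v).
\]
The function $C$ is analytic on each of the connected subsets of $\Sp$ on which the order of the six velocities is fixed. Each such set has a wall $v_l=v_i$ with $l\in a'$ and $i\in a$. Near a generic point of this wall, the gradient of $C$ is unbounded by Lemma \ref{lem:shift}. Thus $C\ne0$ almost everywhere.

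It follows that the limit law of $(Y,\cP^{\rm far})$ is invariant under a flow that fixes $Y$. By Lemma \ref{lem:mix} this flow is ergodic on $\cP^{\rm far}$, given $z_n$. Hence $F$ depends only on $z_n$.
\end{proof}

\subsection{Ergodicity of the limit and conclusion}

\begin{lemma}[ergodicity]\label{lem:erg}
The limit process is ergodic.
\end{lemma}
\begin{proof}
The sequence $(z_n)$ is a stationary Markov chain, and the flight times are conditionally independent given this sequence. It therefore suffices to show that every bounded function $F$ with $F(z_1)=F(z_0)$ almost surely is constant.

\step{Short flights} Let $z_0$ have triple $a$ and outgoing velocity $v$, and let $a'\ne a$. By the Palm formula, the conditional density of $(s_0,z_1)$ at $(s,a',v,b,\vartheta)$ is the probability that no admissible point comes earlier when the lattice of $a'$ is pinned at this point. By (A), this probability is at least $1-C_vs$ for a constant $C_v$. So $z_1$ has a positive density on the set of all states with triple $a'$ and velocity $v$.

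By Lemma \ref{lem:three}, every triple occurs with incoming velocity $v$ and with outgoing velocity $v$ on a set of positive measure. For any two triples there is a third one that differs from both. Hence $F(a,v,b,\vartheta)=\Gamma(v)$ almost everywhere for some function $\Gamma$ on $\Sp$, and
\[
\Gamma\big(R_a(\chi(v_a,b))v\big)=\Gamma(v)\qquad\text{for almost all }(v,b)\text{ with }(v_a,b)\in\cB .
\]

\step{Rotations} Let $v^0\in\Sp$ have distinct components on $a$, and choose $b^0$ with $(v^0_a,b^0)\in\cB$. Near this point, $(v,b)\mapsto(v,\chi)$ is a diffeomorphism. So $\Gamma(R_a(\chi)v)=\Gamma(v)$ for almost all $(v,\chi)$ in an open neighborhood of $(v^0,\chi(v^0_a,b^0))$. Comparing two nearby values of $\chi$, we see that the weak derivative of $\Gamma$ along $w_a$ vanishes near $v^0$.

Suppose that at most one pair of components of $v^0$ coincides. Since $N\ge4$, there are two labels $i,j$ outside this pair. The $N-2$ triples $\{i,j,k\}$ have distinct velocities, and their vectors $w_a$ span the tangent space of $\Sp$. Hence $\Gamma$ is almost everywhere constant near $v^0$. The excluded points form a set of codimension two, which does not disconnect $\Sp$.
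\end{proof}

Corollary \ref{cor:one}, Theorem \ref{thm:markov}, and Lemma \ref{lem:erg} prove Main result \ref{res:kin}.

\begin{proof}[Proof of Main result \ref{res:erg}]
All norms are those of $L^2(\mu_L)$.

\step{Reduction to the velocities} Let $\bar g(p)$ be the average of $g$ over the simplex $\{c_j/L\le0,\ \sum_jc_j/L=-1\}$ and over all permutations of $p$. For fixed $T$ and almost every rescaled initial state, the orbit on $[0,TL]$ converges, away from finitely many collision times, to the orbit of the hard-sphere model. The latter is the billiard in the simplex, which unfolds by reflections to a linear flow on a torus. For almost every velocity this flow is uniquely ergodic, and the time average of $g$ tends to $\bar g$. Therefore
\[
\lim_{T\to\infty}\limsup_{L\to\infty}\|g_{TL}-\bar g\|=0 .
\]
Time averaging is a contraction, and $\|g_{SL^2}-(g_{TL})_{SL^2}\|=O(T/(SL))$. So it suffices to treat $g=\bar g$, a symmetric function of $p$. During a flight with velocity $v$ this function equals $g(v)$, except for a fraction $O(1/L)$ of the time.

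\step{Finite times} By Lemma \ref{lem:erg}, $0<\mathbb Es_0<\infty$, and Birkhoff's theorem, the time average of $g$ along the limit process over $[0,S]$ converges almost surely to
\[
g_*=\mathbb E[s_0\,g(v_1)]\,/\,\mathbb E[s_0]
\]
as $S\to\infty$. By Theorem \ref{thm:markov}, for orbits that start from a collision with law $\nu$, the average $g_{SL^2}$ thus tends to $g_*$ in probability as first $L\to\infty$ and then $S\to\infty$.

Now let the initial law be $\mu_L$. Given $\eta>0$, Corollary \ref{cor:one} provides $S_0$ such that, for large $L$, the first collision occurs before time $S_0L^2$ with probability at least $1-\eta$. On this event the law of its state is at most $2\Lambda S_0\,\nu$ by \eqref{eq:flux}. The initial flight changes $g_{SL^2}$ by $O(S_0/S)$. Since $g$ is bounded, we conclude that
\[
\lim_{S\to\infty}\limsup_{L\to\infty}\|g_{SL^2}-g_*\|=0 .
\]
As $\mu_L$ is invariant, this also gives $\int g\,d\mu_L\to g_*$, and the first claim follows.

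\step{Infinite times} For fixed $L$, the function $g_\infty-\int g\,d\mu_L$ is the orthogonal projection of $g_{SL^2}-\int g\,d\mu_L$ onto the invariant functions, for every $S$. Its norm is therefore no larger, and the second claim follows from the first.
\end{proof}

\appendix
\section{List of symbols}

\begin{tabular}{lll}
$N$, $L$, $\mu_L$ & number of beads, free length, Liouville measure & \S1\\
$b$, $\chi$, $w$, $R$ & impact parameter, deflection, rotation field and its flow & \eqref{eq:w}\\
$\cF$, $\cB$ & purely binary and deflecting three-body orbits & Assumption \ref{ass:nd}\\
$A$, $\kappa$ & shift in a binary contact, $\kappa(u)=uA(u)$ & Lemma \ref{lem:shift}\\
$\theta$, $\Omega$ & angle variables and frequencies & \eqref{eq:theta}, \eqref{eq:Omega}\\
$z$, $Z$, $\nu$, $T_L$ & collision state, state space, flux measure, return map & \S\ref{sec:enc}\\
$\cP_a$, $(\sigma,\beta,\vartheta)$ & marked lattice of the triple $a$ and its points & \eqref{eq:P}\\
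$\cQ$, $\cQ[\beta_0,\vartheta_0]$ & random marked lattice and its pinned version & \S\ref{sec:flight}
\end{tabular}

\end{document}
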